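\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=0.12\paperwidth,vmargin=0.16\paperwidth]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Ssp}{S_N^{\rm sp}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}

\title{\Large\bfseries Power spectra of the Riemann zeros and of flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The power spectrum of the displacements in a sequence of energy levels is conjectured to behave, for small
frequency $\omega$, as $1/\omega$ for chaotic systems and as $1/\omega^2$ for integrable systems. For Dyson's
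circular ensembles it can be computed from gap probabilities, but these are out of reach for the standard
deterministic examples. We prove an inequality, valid for every configuration of $N$ levels, which compares
the power spectrum in a frequency band with the two level form factor. It shows that the exponent of the
power spectrum is determined by two-point information alone, and that a fourth moment bound suffices to
determine the constant. Both noise laws are then established for sums over frequency bands. The Riemann
zeros have power spectrum $1/(2\pi\omega)$ from frequencies just above $1/\log N$ up to any ${\rm o}(1)$, and
their spacing covariances obey Dyson's law $-1/(2\pi^2l^2)$ on average over the lag $l$. Neither result
assumes the Riemann hypothesis. Flat two-dimensional tori, averaged over their shape, have power spectrum
$1/\omega^2$ from just above $N^{-1/2}$ up to any ${\rm o}(1)$. Here the moment bound comes from the square
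function estimate for the light cone.
\end{abstract}

\section{Introduction}
Quantum chaology is organised around two conjectures. That of Berry and Tabor \cite{BT77} asserts that the
levels of a generic integrable system have Poisson statistics. That of Bohigas, Giannoni and Schmit
\cite{BGS84} asserts that the levels of a generic chaotic system have random matrix statistics. The standard
mathematical test cases are, respectively, the Laplacian on a flat two-dimensional torus and the zeros of
the Riemann zeta function. What is known in these cases concerns correlation functions of low order or of
restricted Fourier support. Thus Sarnak \cite{Sa97} and Eskin, Margulis and Mozes \cite{EMM05} determined the
pair correlation of generic tori (see \cite{ABR18} for the triple correlation), while Montgomery \cite{Mo73},
assuming the Riemann hypothesis, determined the form factor of the zeros in a restricted range.

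A statistic of a different type treats the ordered levels as a time series. Let $x_1\le x_2\le\cdots$ be the
levels, unfolded to have unit mean spacing, and let $\delta_j=x_j-j$. The power spectrum and the form factor
are, before any averaging,
\begin{equation}\label{1.1}
S_N(\omega)={1\over N}\Big|\sum_{j=1}^N\delta_je^{i\omega j}\Big|^2,\qquad
K_N(\omega)={1\over N}\Big|\sum_{j=1}^Ne^{i\omega x_j}\Big|^2 .
\end{equation}
They will be evaluated at the frequencies $\omega_k=2\pi k/N$. The time series viewpoint goes back to
Odlyzko's numerical study of the Riemann zeros \cite{Od87}. Rela\~no et al.~\cite{Re02} later conjectured that
$S_N(\omega)$ is proportional to $1/\omega$ for chaotic systems and to $1/\omega^2$ for integrable systems.
These behaviours are known as $1/f$ and $1/f^2$ noise.

For random matrices there is an exact theory. Riser, Osipov and Kanzieper \cite{ROK17,RK23} expressed the
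averaged power spectrum through the generating function of the gap probabilities, and evaluated it for
Dyson index $\beta=2$ in terms of Painlev\'e transcendents. Forrester and Witte \cite{FW24} did the same for
$\beta=1$ and $4$. They also gave the leading forms
\begin{equation}\label{1.2}
S_{\infty,\beta}(\omega)\mathop{\sim}_{\omega\to0^+}{1\over\pi\beta\omega},\qquad
{\rm cov}(s_j,s_{j+l})\mathop{\sim}_{l\to\infty}-{1\over\beta\pi^2l^2},
\end{equation}
where $s_j=x_{j+1}-x_j$. The second is due conjecturally to Dyson; see \cite{RTK23,TRK26}. Gap probabilities
involve correlations of all orders, so this theory cannot at present be applied to either test case.

The link to two-point information proposed by Faleiro et al.~\cite{Fa04} is the form factor approximation
\begin{equation}\label{1.3}
S_N(\omega)\approx K_N(\omega)/\omega^2\qquad(\omega\ {\rm small}).
\end{equation}
It is heuristic, and its status has been disputed \cite{ROK17,CR19,RK21}. Our first aim is to replace
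(\ref{1.3}) by inequalities which hold for every spectrum, with no assumption of randomness or stationarity.
Proposition \ref{P1} bounds the error in (\ref{1.3}), summed over a frequency band, by a truncated fourth
moment of the counting function. Proposition \ref{P2} bounds each side of (\ref{1.3}) by the other alone.
As a consequence, for $0<\alpha<3$ the form factor is of order $\omega^\alpha$ if and only if the power
spectrum is of order $\omega^{\alpha-2}$, in the integrated sense of Corollary \ref{C1}.

Our second aim is to prove the two noise laws. Fix $0<a<b$, and let $N\to\infty$ and $\Omega\to0$. For the
Riemann zeros, Proposition \ref{P4} gives unconditionally that
\begin{equation}\label{1.4}
{2\pi\over N}\sum_{a\Omega\le\omega_k\le b\Omega}S_N(\omega_k)\sim
\int_{a\Omega}^{b\Omega}{d\omega\over2\pi\omega}\qquad{\rm provided}\quad\Omega\log N\to\infty .
\end{equation}
This is the first formula of (\ref{1.2}) with $\beta=2$. The second, averaged over $l$, is Corollary \ref{C2}.
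For flat tori, with $\langle\cdot\rangle$ any smooth compactly supported average over the shape, Proposition
\ref{P5} gives
\begin{equation}\label{1.5}
{2\pi\over N}\sum_{a\Omega\le\omega_k\le b\Omega}\langle S_N(\omega_k)\rangle\sim
\int_{a\Omega}^{b\Omega}{d\omega\over\omega^2}\qquad{\rm provided}\quad\Omega\sqrt N\to\infty .
\end{equation}
In each case the lower limit on $\Omega$ is the frequency of the shortest periodic orbit, where universality
is expected to end \cite{Be85}. We stress that these are statements about bands of small frequencies. Nothing
is claimed about a single frequency, or about the limit of $S_N(\omega)$ for fixed $\omega$.

\section{Inequalities for finite $N$}\label{S2}
\subsection{Preliminaries}
We write $\hat g(\omega)=\int g(x)e^{i\omega x}\,dx$, $g_L(x)=L^{-1}g(x/L)$ and $\Delta_yF(x)=F(x+y)-F(x)$.
Throughout, $\psi\in C_c^\infty(\mathbb R)$ is real and even, and $g$ is defined by $\hat g=\psi$. The band
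sum of a function $F$ at the frequency scale $1/L$ is
\begin{equation}\label{2.1}
[F]_L={1\over N}\sum_{k\in\mathbb Z\setminus\{0\}}\psi(L\omega_k)^2F(\omega_k).
\end{equation}
The notation $A\ll B$ means $|A|\le CB$. In this section $C$ depends only on $\psi$, unless indicated. We also
set
$$
\Phi(t)=\min(t^4,t^2).
$$

Until Section \ref{S2.4} the levels lie on a circle. Thus $0\le x_1\le\dots\le x_N\le N$, and the sequence is
extended by $x_{j+N}=x_j+N$. Let $\mathcal N(x)=\max\{j:x_j\le x\}$ and $D(x)=\mathcal N(x)-x$. Then
$\Delta_yD(x)$ is the number of levels in $(x,x+y]$, minus $y$. An overline denotes the mean over a period,
and $\|\cdot\|_p$ refers to this mean. The power spectrum of the spacings is
\begin{equation}\label{2.2}
\Ssp(\omega_k)={1\over N}\Big|\sum_{j=1}^Ns_je^{i\omega_kj}\Big|^2 .
\end{equation}
Since $s_j=1+\delta_{j+1}-\delta_j$, we have
\begin{equation}\label{2.3}
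\Ssp(\omega_k)=4\sin^2(\omega_k/2)\,S_N(\omega_k),\qquad0<|k|<N .
\end{equation}

Let $\Gamma$ be the spectral staircase, that is the graph $n=\mathcal N(x)$ with its jumps filled in.
Following Minty \cite{Mi62}, we view it in coordinates rotated by $\pi/4$,
$$
\Gamma=\{(x,n)=(u-v(u),\,u+v(u)):u\in\mathbb R\}.
$$
The function $v$ has period $N$ and Lipschitz constant $1$. Along $\Gamma$ one has $2\,du=dx+dn$. Hence the
image of $2\,du$ under $u\mapsto u-v(u)$ is Lebesgue measure plus a unit mass at each $x_j$. Its image under
$u\mapsto u+v(u)$ is Lebesgue measure plus a mass $s_j$ at each integer $j$. Parseval's identity then gives
\begin{equation}\label{2.4}
[K_N]_L=4\|Z_-\|_2^2,\quad[\Ssp]_L=4\|Z_+\|_2^2,\qquad
Z_\pm(y):=\int g_L(u\pm v(u)-y)\,du-\psi(0).
\end{equation}
So the form factor and the power spectrum of the spacings are interchanged by $v\mapsto-v$. The proofs of
Propositions \ref{P1} and \ref{P2} use only that $\Gamma$ is a monotone curve invariant under translation by
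$(N,N)$. They therefore apply equally after this interchange.

\subsection{The form factor approximation}
\begin{prop}\label{P1}
For every configuration of $N$ levels on the circle and every $L>0$,
\begin{equation}\label{2.5}
\Big|\,[\Ssp]_L^{1/2}-[K_N]_L^{1/2}\Big|^2\ll
{1\over L}\int_0^\infty\overline{\Phi\Big({\Delta_yD\over L+y}\Big)}\,dy .
\end{equation}
\end{prop}

For example, if $\|\Delta_yD\|_4^4={\rm O}((1+y)^p)$ with $0\le p<3$, the right hand side is
${\rm O}(L^{p-4})$. A form factor of order $\omega^\alpha$ has $[K_N]_L$ of order $L^{-1-\alpha}$. The two band
sums are then asymptotically equal as soon as $p<3-\alpha$.

That a counting process and its inverse have the same fluctuations to leading order is classical for
convergence in distribution \cite{Ve72}. For a mean square one must also control the rare large gaps and
dense clusters, on which the linearisation fails. We do this in two steps.

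\begin{lemma}\label{L1}
Let $p(u)=\int g_L'(h)\Delta_hv(u)\,dh$. For either sign,
$$
\big|\,\|Z_\pm\|_2-\|p\|_2\big|^2\ll\mathcal R:={1\over L}\int_0^\infty{\|\Delta_hv\|_4^4\over(L+h)^4}\,dh .
$$
\end{lemma}

\begin{proof}
We prove this for any periodic $v$ with Lipschitz constant at most $1$. Replacing $v(u)$ by $\pm v(Lu)/L$, we
may take $L=1$ and the upper sign. Put $y(u)=u+v(u)$, so that $0\le y'\le2$, and put
$z=y(u+h)-y(u)=h+\Delta_hv(u)$. Then $Z_+(y(u))=p(u)+r(u)$, where
$$
r(u)=\int\Big(g(z)-g(h)-g'(h)\Delta_hv(u)\Big)\,dh ,
$$
and a change of variables shows
\begin{equation}\label{2.6}
\|Z_+\|_2^2=\overline{(p+r)^2y'} .
\end{equation}

Note that $zh\ge0$. Call the pair $(u,h)$ bad if $|h|\ge1$ and $|z|<|h|/2$, which forces
$|\Delta_hv(u)|>|h|/2$. If the pair is not bad, Taylor's theorem shows that the integrand of $r$ is
$\ll(1+|h|)^{-4}(\Delta_hv)^2$. If it is bad, the second and third terms of the integrand still satisfy this
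bound. Thus $|r|\ll r_1+r_2$, with
$$
r_1(u)=\int(1+|h|)^{-4}(\Delta_hv(u))^2\,dh,\qquad r_2(u)=\int_{(u,h)\ {\rm bad}}|g(z)|\,dh .
$$
The Cauchy--Schwarz inequality gives $\overline{r_1^2y'}\ll\mathcal R$. Writing $r_2^2$ as a double integral,
and bounding trivially the integral over the variable of smaller modulus, gives
$$
r_2(u)^2\ll\int_{(u,h)\ {\rm bad}}|h|\,|g(y(u+h)-y(u))|\,dh .
$$
Multiply by $y'(u)$, average over $u$, and consider the part $H\le|h|<2H$, where $H=1,2,4,\dots$. With
$u_1=u+h$ held fixed, one has $\int|g(y(u_1)-y(u))|\,y'(u)\,du=\int|g|$. This part is therefore $\ll H$
times the density of the set $E_H$ of those $u_1$ which arise from a bad pair with $H\le|h|<2H$. If
$u_1\in E_H$, the Lipschitz property shows that $|\Delta_hv(u_1)|\ge H/4$ for all $h$ in an interval of length
$H/2$ contained in $H/2\le|h|\le3H$. So the density of $E_H$ is
$$
\ll H^{-5}\int_{H/2}^{3H}\|\Delta_hv\|_4^4\,dh .
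$$
Summing over $H$ gives $\overline{r_2^2y'}\ll\mathcal R$. By (\ref{2.6}) and the triangle inequality,
$\|Z_+\|_2=(\overline{p^2y'})^{1/2}+{\rm O}(\mathcal R^{1/2})$.

It remains to remove the weight $y'=1+v'$. The frequencies of $p^2$ lie in a fixed bounded interval. Choose a
Schwartz function $\phi$ with $\hat\phi=1$ there, and let $q=\phi*v'=\phi'*v$. Both $p$ and $q$ are integrals
of $\Delta_hv$ against Schwartz functions of $h$, so $\|p\|_4^4+\|q\|_4^4\ll\mathcal R$. Consequently
$$
\big|\,\overline{p^2y'}-\|p\|_2^2\big|=\big|\,\overline{p^2q}\,\big|\le\|p\|_2\|p\|_4\|q\|_4
\ll\|p\|_2\,\mathcal R^{1/2},
$$
and hence $(\overline{p^2y'})^{1/2}=\|p\|_2+{\rm O}(\mathcal R^{1/2})$.
\end{proof}

The second step converts increments of $v$ into level counts. It is a deterministic form of the
Palm--Khinchin relation between spacing distributions and gap probabilities.

\begin{lemma}\label{L2}
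With $w_+=\max(w,0)$, for $0<t<h$ and either sign we have
\begin{equation}\label{2.7}
2\,\overline{(\pm\Delta_hv-t)_+}=\overline{(\pm\Delta_{h\mp t}D-2t)_+}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma'=\Gamma-(h-t,h+t)$. In the coordinates $(x,n)$ its height above $\Gamma$ is $\Delta_{h-t}D(x)-2t$.
In the coordinates $(u,v)$ its height above $\Gamma$ is $\Delta_hv(u)-t$. The upper side of a monotone curve is
the same in both systems, and $dx\,dn=2\,du\,dv$. Computing in both ways the area per period of the region
above $\Gamma$ and below $\Gamma'$ gives (\ref{2.7}) with the upper sign. For the lower sign, replace $t$ by
$-t$ and use the region below $\Gamma$ and above $\Gamma'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
By (\ref{2.4}) and Lemma \ref{L1}, the left hand side of (\ref{2.5}) is $\ll\mathcal R$. Now
$w_+^4=12\int_0^\infty t^2(w-t)_+\,dt$ and $|\Delta_hv|\le h$, so Lemma \ref{L2} gives
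$$
L\mathcal R=6\sum_\pm\iint_{0<t<h}{t^2\over(L+h)^4}\,\overline{(\pm\Delta_{h\mp t}D-2t)_+}\;dt\,dh .
$$
Change variables from $h$ to $y=h\mp t$, noting that $L+h\ge(L+y+t)/3$ in both cases. The result follows from
the bound, used with $w=|\Delta_yD|$ and $Y=L+y$,
\[
\int_0^\infty{t^2(w-2t)_+\over(Y+t)^4}\,dt\ll\min\Big({w^4\over Y^4},{w\over Y}\Big)\le\Phi(w/Y).\qedhere
\]
\end{proof}

\subsection{A bound involving only the form factor}
Because $\mathcal N$ is monotone, the truncated fourth moment in (\ref{2.5}) can itself be bounded by
two-point quantities.

\begin{prop}\label{P2}
There is an absolute constant $C$ such that, for every configuration of $N$ levels on the circle and every
$\Omega>0$,
\begin{equation}\label{2.8}
\sum_{0<\omega_k\le\Omega}\Ssp(\omega_k)\le
C\sum_{k=1}^\infty\min\Big({\Omega\over\omega_k},{\Omega^4\over\omega_k^4}\Big)K_N(\omega_k).
\end{equation}
The same holds with $\Ssp$ and $K_N$ interchanged.
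\end{prop}

\begin{proof}
We smooth as in the Erd\H{o}s--Tur\'an inequality, but on a scale adapted to the size of $\Delta_yD$. Let
$0<y\le Y$, and let $m$ run over the values $Y,Y/2,Y/4,\dots$. Fix a smooth probability density $\eta$
supported in $(-1,1)$. Let $\chi_m^\pm$ be the convolution of $\eta_m$ with the indicator of $[\mp m,y\pm m]$,
where $\chi_m^-=0$ if $y<2m$. These functions bound the indicator of $(0,y]$ from above and below, and their
integrals differ from $y$ by at most $2m$. Hence
$$
|\Delta_yD(x)|\le2m+U_m(x),\qquad U_m(x):=\max_\pm\Big|\int\chi_m^\pm(z-x)\,dD(z)\Big| .
$$
By Parseval's identity,
$$
\overline{U_m^2}\ll{1\over N}\sum_{k\ge1}K_N(\omega_k)\,{\min(Y,1/\omega_k)^2\over(1+m\omega_k)^4}.
$$
At a point where $\Delta_yD\ne0$, take the largest $m$ with $4m\le|\Delta_yD|$. Then $|\Delta_yD|\le2U_m$ and
$\min(|\Delta_yD|,Y)\le8m$. So at every point $Y^4\Phi(\Delta_yD/Y)\le256\sum_mm^2U_m^2$. Since
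$\sum_mm^2(1+m\omega)^{-4}\ll\min(Y,1/\omega)^2$, it follows that
$$
\overline{\Phi(\Delta_yD/Y)}\ll{1\over N}\sum_{k\ge1}K_N(\omega_k)\min\big(1,(Y\omega_k)^{-4}\big).
$$
Substitute this in (\ref{2.5}) with $Y=L+y$, $L=1/\Omega$, and a fixed $\psi$ equal to $1$ on $[-1,1]$.
Integration over $y$ produces the weight in (\ref{2.8}), and $\psi(L\omega_k)^2$ is bounded by a constant times
the same weight. This proves (\ref{2.8}). The last assertion follows from the symmetry noted below
(\ref{2.4}).
\end{proof}

Now let $\langle\cdot\rangle$ be an arbitrary ensemble average, possibly trivial, and define
$$
\mathcal K(\Omega)={1\over N}\sum_{0<\omega_k\le\Omega}\langle K_N(\omega_k)\rangle,\qquad
\mathcal S(\Omega)={1\over N}\sum_{0<\omega_k\le\Omega}\langle\Ssp(\omega_k)\rangle .
$$

\begin{cor}\label{C1}
Let $0<\alpha<3$ and $A\ge1$. Suppose $\mathcal K(\Omega)\le A\Omega^{1+\alpha}$ for all $0<\Omega\le1$. Then
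$\mathcal S(\Omega)\le C_\alpha A\Omega^{1+\alpha}$ for all $\Omega>0$. If moreover
$\mathcal K(\Omega)\ge A^{-1}\Omega^{1+\alpha}$ for a particular $\Omega$, then
$\mathcal S(\lambda\Omega)\ge\lambda^{-2}\Omega^{1+\alpha}$, where $\lambda$ depends only on $A$ and $\alpha$.
The same holds with $\mathcal K$ and $\mathcal S$ interchanged.
\end{cor}

\begin{proof}
Poisson summation and the positivity of the Fej\'er kernel show that the sum
$\sum_{k\in\mathbb Z}(1-|\omega_k-\omega|)_+K_N(\omega_k)$ is largest at $\omega=0$. Hence
$\mathcal K(\Omega)\ll\Omega(1+\mathcal K(1))$ for $\Omega\ge1$, and the assumed upper bound extends to all
$\Omega$ up to a constant. By (\ref{2.8}),
\begin{equation}\label{2.9}
\mathcal S(\Omega)\ll\sum_{i\in\mathbb Z}\min(2^{-i},2^{-4i})\,\mathcal K(2^i\Omega).
\end{equation}
As $0<\alpha<3$, this gives the upper bound on $\mathcal S$. Next use (\ref{2.9}) with $\mathcal K$ and
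$\mathcal S$ interchanged. By the bound just proved, the terms $|i|>I$ contribute at most
${1\over2}A^{-1}\Omega^{1+\alpha}$ once $I$ is large in terms of $A$ and $\alpha$. The remaining terms are
$\ll2^I\mathcal S(2^I\Omega)$. Take $\lambda=2^I$, increasing $I$ if necessary.
\end{proof}

\begin{remark}
Neither power in (\ref{2.8}) can be improved. Letting $N\to\infty$ with $k$ and $N\Omega$ fixed, one may test
the inequality on any probability density on the circle. If the density is smooth and vanishes on an arc, its
Fourier coefficients decay rapidly, while the large gap makes the left hand side grow linearly in $N\Omega$.
For the density proportional to $2+\cos n\theta+\cos(n+1)\theta$, only $k=n,n+1$ occur on the right, while the
normalised term $k=1$ on the left is of exact order $n^{-4}$. The relation between the two exponents has been
found previously for lattices perturbed by particular random fields \cite{Ga04,TLS26}.
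\end{remark}

\subsection{The first $N$ levels of an infinite spectrum}\label{S2.4}
From now on $0<x_1\le x_2\le\cdots$ is an infinite sequence. We put $D(x)=\#\{j:x_j\le x\}-x$ for $x\ge0$, and
$D(x)=0$ for $x<0$. The quantities $S_N$ and $\Ssp$ are defined by (\ref{1.1}) and (\ref{2.3}). Let $\psi$ be
supported in $[-b_0,b_0]$, and set $L_0=100(1+b_0)$. Introduce the linear statistic
$Z_L(x)=\int g_L(z-x)\,dD(z)$, together with
\begin{equation}\label{2.10}
V={1\over N}\int_0^NZ_L(x)^2\,dx,\qquad
\mathcal M={1\over N}\int_0^N\!\!\int_0^N\Phi\Big({\Delta_yD(x)\over L+y}\Big)\,dx\,dy .
\end{equation}

\begin{prop}\label{P3}
Let $1\le B\le N$. Suppose $|D(x)|\le B$ for $x\le2N$, and $|D(x)|\le Bx/N$ for $x\ge2N$. Then for
$L_0\le L\le N$,
\begin{equation}\label{2.11}
\Big|\,[\Ssp]_L^{1/2}-V^{1/2}\Big|^2\ll{1\over L}\Big(\mathcal M+{B^2\log N\over N}+{B^3\over NL}\Big).
\end{equation}
\end{prop}

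\begin{proof}
Apply Proposition \ref{P1} to the levels $x_j^\circ=\min(x_j,N)$, $j\le N$, marking the associated quantities
by a circle. The periodic function $D^\circ$ equals $\min(D(x),N-x)$ on $[0,N)$. So it is bounded by $B$, and
it agrees with $D$ on $J=[0,N-B)$. There are three comparisons to make.

First, the sequence $x_j-x_j^\circ$ is nondecreasing and lies in $[0,B]$. By partial summation, replacing $x_j$
by $x_j^\circ$ changes $\Ssp(\omega_k)^{1/2}$ by at most $2B/\sqrt N$. It therefore changes $[\Ssp]_L^{1/2}$
by ${\rm O}(B/\sqrt{NL})$.

Second, $[K_N^\circ]_L$ is the mean square of $Z_L^\circ$ over $[0,N]$. Integration by parts gives
$|Z_L^\circ-Z_L|\ll(B/L)(1+d/L)^{-2}$ there, where $d$ is the distance to the complement of $J$. The mean
square of this difference is $\ll B^2(B+L)/(NL^2)$.

Third, $\Delta_yD^\circ(x)=\Delta_yD(x)$ outside a proportion at most $\min(1,(y+B)/N)$ of $x\in[0,N]$. For the
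exceptional $x$, and for all $x$ when $y>N$, we use $\Phi(\Delta_yD^\circ/(L+y))\le4B^2/(L+y)^2$. Integration
over $y$ gives the last two terms of (\ref{2.11}).
\end{proof}

\section{The $N\to\infty$ limit at small frequency}
\subsection{The case of the Riemann zeros}
Write the zeros of $\zeta$ in the upper half plane, with multiplicity, as ${1\over2}+\sigma_j+i\gamma_j$, where
$\gamma_1\le\gamma_2\le\cdots$. We do not assume that $\sigma_j=0$. The unfolded zeros are
$x_j=\mathcal N_0(\gamma_j)$, where
$$
\mathcal N_0(t)={t\over2\pi}\log{t\over2\pi e}+{7\over8},\qquad
\rho(t):=\mathcal N_0'(t)={1\over2\pi}\log{t\over2\pi}.
$$
The Riemann--von Mangoldt formula reads $D(\mathcal N_0(t))=S_\zeta(t)+{\rm O}(1/t)$, where
$S_\zeta(t)={1\over\pi}\arg\zeta({1\over2}+it)={\rm O}(\log t)$. We require three further unconditional
results. For large $T$,
\begin{align}
\int_T^{2T}S_\zeta(t)^4\,dt&\ll T(\log\log T)^2,\label{3.1}\\
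\int_T^{2T}\big(\Delta_hS_\zeta(t)\big)^4\,dt&\ll T\log^2(2+h\log T),\qquad0<h<1,\label{3.2}\\
\#\{j:\gamma_j\le T,\ |\sigma_j|\ge\sigma\}&\ll T^{1-\sigma/4}\log T,\qquad0\le\sigma\le\tfrac12 .\label{3.3}
\end{align}
Here (\ref{3.1}) and (\ref{3.3}) are due to Selberg \cite{Se46}; for the latter see also
\cite[\S9.19]{Ti86}. The bound (\ref{3.2}) is due to Fujii \cite{Fu74}; see also \cite[Th.~4]{Ts86}.

\begin{prop}\label{P4}
For the Riemann zeros, uniformly for $L_0\le L\le\log N$,
\begin{equation}\label{3.4}
L^2[\Ssp]_L={1\over2\pi^2}\int_0^\infty u\,\psi(u)^2\,du+{\rm O}\Big({\log L\over L}+{L\over\log N}\Big).
\end{equation}
Consequently (\ref{1.4}) holds whenever $\Omega\to0$ and $\Omega\log N\to\infty$.
\end{prop}

\begin{proof}
We may suppose that $N$ is large. Proposition \ref{P3} applies with $B={\rm O}(\log N)$. Write
$x=\mathcal N_0(t)$. The range $t<\sqrt N$ contributes ${\rm O}(N^{-1/3})$ to each of the mean values over
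$x\in[0,N]$ considered below, so we restrict attention to $t\ge\sqrt N$. There
${1\over20}\log N\le\rho(t)\le\log N$.

To bound $\mathcal M$ we show that
\begin{equation}\label{3.5}
{1\over N}\int_0^N(\Delta_yD)^4\,dx\ll\log^2(2+y),\qquad0<y\le N.
\end{equation}
For $y\ge{1\over100}\log N$ this follows from (\ref{3.1}). For smaller $y$ and $t\in[T,2T]$, we have
$x+y=\mathcal N_0(t+h)$ with $h$ between $h_-=y/\rho(3T)$ and $h_+=y/\rho(T)<1$. Since
$h_+-h_-\ll1/\log T$, monotonicity of the counting function gives
$$
\Delta_{h_-}S_\zeta(t)-{\rm O}(1)\le\Delta_yD(x)\le\Delta_{h_+}S_\zeta(t)+{\rm O}(1).
$$
Applying (\ref{3.2}) on dyadic intervals proves (\ref{3.5}). Hence $\mathcal M\ll L^{-3}\log^2L$.

We turn to $V$. With $\rho=\rho(t)$, introduce the entire function $H(r)=g_L(\rho(r-t))$. For
$|\gamma_j-t|\le t^{1/10}$ we have $x_j-x=\rho(\gamma_j-t)+{\rm O}(t^{-4/5})$. All other zeros, including those
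in the lower half plane, are negligible here and below, because of the Paley--Wiener bound
\begin{equation}\label{3.6}
|g(u+iw)|+|g''(u+iw)|\le C_Ae^{b_0|w|}(1+|u|)^{-A},\qquad A>0 .
\end{equation}
Thus $Z_L(x)=\sum_jH(\gamma_j)-\psi(0)+{\rm O}(t^{-1/2})$. The explicit formula \cite[Th.~5.12]{IK04} states
that the sum of $H(\gamma-i\sigma)$ over all nontrivial zeros equals
$$
H(\tfrac i2)+H(-\tfrac i2)+{1\over2\pi}\int H(r)\Big({\rm Re}\,{\Gamma'\over\Gamma}\big(\tfrac14+\tfrac{ir}2\big)
-\log\pi\Big)dr+Z^{\rm pr}(t),
$$
where, with $\Lambda$ the von Mangoldt function,
$$
Z^{\rm pr}(t)=-\sum_{n\ge2}a_n(t)\cos(t\log n),\qquad
a_n(t)={\Lambda(n)\over\pi\rho\sqrt n}\,\psi\Big({L\log n\over\rho}\Big).
$$
By (\ref{3.6}) and Stirling's formula, the first three terms sum to $\psi(0)+{\rm O}(t^{-1/2})$. Therefore
\begin{equation}\label{3.7}
Z_L=Z^{\rm pr}+Z^{\rm off}+{\rm O}(t^{-1/2}),\qquad
Z^{\rm off}=\sum_j\big(H(\gamma_j)-H(\gamma_j-i\sigma_j)\big).
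\end{equation}

Zeros off the critical line occur in pairs with the same $\gamma_j$ and opposite $\sigma_j$. So the terms of
first order in $\sigma_j$ cancel in $Z^{\rm off}$. Put $w_j=N^{|\sigma_j|/20}$. Since $L\ge L_0$, we have
$(\rho\sigma_j)^2e^{b_0\rho|\sigma_j|/L}\ll w_j$. Taylor's theorem and (\ref{3.6}) then give
\begin{equation}\label{3.8}
|Z^{\rm off}|\ll L^{-3}\sum_{x_j\le2N}w_j\,(1+|x_j-x|/L)^{-2}+t^{-1/2}.
\end{equation}
By (\ref{3.3}), the number of these zeros with $|\sigma_j|\ge\sigma$ is $\ll N^{1-9\sigma/40}$, and so
$\sum w_j^4\ll N$. Let $n_l$ be the number of $x_j$ in $(l,l+1]$. From (\ref{3.5}) with $y=2$, and $2N$ in
place of $N$, we have $\sum_{l<2N}n_l^3\ll N$. The Cauchy--Schwarz inequality gives
$$
\Big(\sum_{l<x_j\le l+1}w_j\Big)^2\le\sum_{l<x_j\le l+1}n_lw_j^2\le n_l^3+\sum_{l<x_j\le l+1}w_j^4,
$$
and the sum of this over $l<2N$ is ${\rm O}(N)$. Young's convolution inequality, applied in (\ref{3.8}), now
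shows that $Z^{\rm off}$ has mean square ${\rm O}(L^{-4})$.

In $Z^{\rm pr}$ only $n\le N^{1/100}$ occur. Expand $\int(Z^{\rm pr})^2\rho\,dt$ as a double sum. The functions
$\rho a_na_{n'}$ are uniformly bounded and of uniformly bounded variation in $t$. Integrating by parts, the
oscillatory terms contribute ${\rm O}(N^{3/100})$ in total. For the remaining terms, the Mertens type estimate
$\sum_{n\le e^u}\Lambda(n)^2/n=u^2/2+{\rm O}(u)$ gives
$$
{1\over2}\sum_na_n(t)^2={1\over2\pi^2L^2}\Big(\int_0^\infty u\,\psi(u)^2\,du+{\rm O}(L/\rho)\Big).
$$
Together with (\ref{3.7}), this shows that $L^2V$ equals the main term of (\ref{3.4}) up to
${\rm O}(1/L+L/\log N)$. Now (\ref{3.4}) follows from (\ref{2.11}).

Finally let $L=1/\Omega$. Approximating indicator functions from above and below by functions $\psi^2$, we
deduce from (\ref{3.4}) the convergence of measures on bounded intervals of $u\ge0$,
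\begin{equation}\label{3.9}
{2\pi L^2\over N}\sum_{0<\omega_k\le\pi}\Ssp(\omega_k)\,\delta(u-L\omega_k)\,du\ \longrightarrow\
{u\,du\over2\pi}.
\end{equation}
On the band $a\le u=L\omega_k\le b$, (\ref{2.3}) gives $S_N=(1+{\rm o}(1))L^2\Ssp/u^2$. This proves
(\ref{1.4}).
\end{proof}

The spacing covariances studied by Odlyzko \cite{Od87} are
$$
c_N(l)={1\over N}\sum_{j=1}^N(s_j-1)(s_{j+l}-1).
$$

\begin{cor}\label{C2}
Let $f\in C_c^\infty(0,\infty)$. If $L\to\infty$ and $L={\rm o}(\log N)$, then for the Riemann zeros
\begin{equation}\label{3.10}
\sum_{l\ge1}f(l/L)\,c_N(l)=-\sum_{l\ge1}{f(l/L)\over2\pi^2l^2}+{\rm o}(1/L).
\end{equation}
\end{cor}

\begin{proof}
Since $\delta_j={\rm O}(\log N)$, closing the sequence $\delta_1,\dots,\delta_N$ periodically shows
$$
c_N(l)={1\over N}\sum_{-\pi<\omega_k\le\pi,\ k\ne0}\Ssp(\omega_k)e^{il\omega_k}
+{\rm O}\Big({(l+1)\log^2N\over N}\Big).
$$
By (\ref{3.5}), the proportion of $x\le N$ for which $(x,x+y]$ contains no level is $\ll y^{-4}\log^2(2+y)$.
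Integrating over $y\ge1$ gives $c_N(0)\ll1$, and hence $\mathcal S(\pi)\ll1$. With (\ref{3.4}), it follows that
$\mathcal S(\Omega)\ll\Omega^2$ for $1/L\le\Omega\le\pi$.

Extend $f$ to an even function. Poisson summation gives
$\sum_{l\in\mathbb Z}f(l/L)e^{il\omega}=L\hat f(L\omega)+{\rm O}(L^{-3})$ for $|\omega|\le\pi$. The bound on
$\mathcal S$ allows (\ref{3.9}) to be tested against the Schwartz function $\hat f$. Hence
$$
L\sum_{l\ge1}f(l/L)\,c_N(l)\ \longrightarrow\ {1\over4\pi^2}\int_0^\infty u\hat f(u)\,du
=-{1\over2\pi^2}\int_0^\infty{f(t)\over t^2}\,dt ,
$$
where we have used $\lim_{\epsilon\to0^+}\int_0^\infty ue^{-\epsilon u}\cos(ut)\,du=-t^{-2}$. This is
equivalent to (\ref{3.10}).
\end{proof}

\begin{remark}
The evaluation of $V$ by the explicit formula is standard under the Riemann hypothesis \cite{BK14,Ro14}. The
use of (\ref{3.3}) to remove the hypothesis goes back to Selberg, and was applied to linear statistics of
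diverging variance by Maples and Rodgers \cite{MR15}. The passage from linear statistics to the ordered zeros
is supplied by Section \ref{S2}.
\end{remark}

\subsection{The case of flat tori}
Let $\bn$ run over the nonzero vectors of $\mathbb Z^2$ with argument $\varphi_\bn\in[0,\pi)$. This removes the
degeneracy $\bn\mapsto-\bn$. A flat torus of unit area corresponds to a positive definite binary quadratic form
$Q$ of determinant $1$. Its unfolded levels $x_j$ are the numbers ${\pi\over2}Q(\bn)$ in increasing order. We
let $\langle\cdot\rangle$ be the average with respect to a fixed smooth, compactly supported probability density
on the space of such $Q$. Implied constants may now depend on this density, on the fixed functions and compact
sets introduced below, and on an arbitrarily small $\epsilon>0$.

\begin{prop}\label{P5}
For flat tori, (\ref{1.5}) holds whenever $\Omega\to0$ and $\Omega\sqrt N\to\infty$. Moreover the band sum is
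self-averaging, in the sense that
\begin{equation}\label{3.11}
\lim_{\Omega\to0}\,\limsup_{N\to\infty}\,\bigg\langle\Big|\,{2\pi\Omega\over N}
\sum_{a\Omega\le\omega_k\le b\Omega}S_N(\omega_k)-\Big({1\over a}-{1\over b}\Big)\Big|\bigg\rangle=0 .
\end{equation}
\end{prop}

The main task is to show that $\langle\mathcal M\rangle\to0$. The pair correlation is not enough for this. It
bounds the probability of an empty interval of length $y$ only by ${\rm O}(1/y)$, which does not even give a
finite variance for the spacings. The extra input is geometric. Identify a binary form $P$, of any determinant,
with the point of $\mathbb R^3$ for which
\begin{equation}\label{3.12}
P(\bn)=P\cdot\xi_\bn,\qquad\xi_\bn=|\bn|^2(\cos2\varphi_\bn,\,\sin2\varphi_\bn,\,1).
\end{equation}
A linear statistic of the values $P(\bn)$, regarded as a function of $P$, then has all its frequencies on the
light cone. This brings in the following theorem of Guth, Wang and Zhang.

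\begin{prop}\label{P6} {\rm(\cite[Th.~1.1]{GWZ20})}
Let $\mathcal C=\{\xi:\xi_1^2+\xi_2^2=\xi_3^2,\ {1\over2}\le\xi_3\le1\}$ and $M\ge1$. Cover the
$M^{-2}$-neighbourhood of $\mathcal C$ by boundedly overlapping sectors $\theta$, each a box of dimensions
comparable to $1\times M^{-1}\times M^{-2}$. If $F_\theta$ has Fourier transform supported in $\theta$, then
$$
\int_{\mathbb R^3}\Big|\sum_\theta F_\theta\Big|^4\le
C_\epsilon M^\epsilon\int_{\mathbb R^3}\Big(\sum_\theta|F_\theta|^2\Big)^2 .
$$
\end{prop}

We also need two classical lattice point estimates. For $P$ positive definite, put
$$
\mathcal D_P(z)=\#\{\bn:P(\bn)\le z\}-{\pi z\over2\sqrt{\det P}}\quad(z\ge0),\qquad
\mathcal D_P(z)=0\quad(z<0).
$$
Uniformly for $P$ in a compact set, the Hardy--Landau Bessel series (see \cite{Kr88}) gives
\begin{equation}\label{3.13}
\mathcal D_P(z)\ll1+z^{1/3},\qquad\int_0^z\big(\mathcal D_P(t)+\tfrac12\big)\,dt\ll1+z^{3/4}\qquad(z\ge0).
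\end{equation}
From the second of these and an integration by parts, for any fixed Schwartz function $F$ and $m\ge1$,
\begin{equation}\label{3.14}
(F_m*\mathcal D_P)(z)\ll m^{1/2}\qquad{\rm when}\quad0\le z\ll m^2 .
\end{equation}

Let $\mathcal G$ be the class of functions $G$ with $\hat G\in C_c^\infty(\mathbb R\setminus\{0\})$. Fix
$G\in\mathcal G$, a smooth weight $W\ge0$ with compact support in the cone of positive definite forms, and a
smooth positive function $\sigma(P)$ on that cone. For $1\le m\le\sqrt X$ put
$$
G_\bn(P)=G\Big(\sigma(P){P(\bn)-X\over m}\Big),\qquad
\kappa_\bn(P)=\Big(1+{|P(\bn)-X|\over m}\Big)^{-2}.
$$
For suitable $0<c<C$, the vectors with $|\bn|^2\notin[cX,CX]$ contribute ${\rm O}(X^{-10})$ to $\sum|G_\bn|$ on
the support of $W$. We therefore restrict sums of $G_\bn$ and $\kappa_\bn$ to the ${\rm O}(X)$ vectors with
$|\bn|^2\in[cX,CX]$. For each of these, $\int W\kappa_\bn\,dP\ll m/X$.

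\begin{lemma}\label{L3}
For $1\le m\le\sqrt X$ and $X^{-1/2}\le\vartheta\le\pi$,
\begin{align}
\sum_{\bn\ne\bn'}\Big|\int WG_\bn G_{\bn'}^*\,dP\Big|&\ll{m^2\over\sqrt X},\label{3.15}\\
\sum_{\bn\ne\bn',\ |\varphi_\bn-\varphi_{\bn'}|\le\vartheta}\ \int W\kappa_\bn\kappa_{\bn'}\,dP
&\ll m^2\vartheta\log{2\pi\over\vartheta},\label{3.16}
\end{align}
where the star denotes complex conjugation.
\end{lemma}

\begin{proof}
Let $\bw\ne0$ be the shorter of the vectors $\bn'\pm\bn$. Then $\lambda:=|\xi_{\bn'}-\xi_\bn|$ is comparable to
$|\bn'+\bn||\bn'-\bn|$, and so to $\sqrt X|\bw|$. In particular $\lambda\gg m$. We claim that
\begin{equation}\label{3.17}
\int WG_\bn G_{\bn'}^*\,dP\ll{m\over X}\Big({m\over\lambda}\Big)^3,\qquad
\int W\kappa_\bn\kappa_{\bn'}\,dP\ll{m\over X}\cdot{m\over\lambda}.
\end{equation}
Write $\xi_{\bn'}-\xi_\bn=t\xi_\bn+r$ with $r\perp\xi_\bn$, and let $c_0>0$ be a small constant.

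Suppose $|r|<c_0\lambda$. As $P\cdot\xi_\bn\gg|\xi_\bn|$, we have $|P(\bn')-P(\bn)|\gg\lambda$ on the support of
$W$. At each point one of $P(\bn)$, $P(\bn')$ is then at distance $\gg\lambda$ from $X$, and (\ref{3.17})
follows from the decay of the corresponding factor.

Suppose instead $|r|\ge c_0\lambda$, and integrate first along lines parallel to $r$. On these $P(\bn)$ is
constant, while $P(\bn')$ has slope $|r|$. This gives the second bound. For the first, write
$G(\sigma u)={1\over2\pi\sigma}\int\hat G(\tau/\sigma)e^{-i\tau u}\,d\tau$ in the factor $G_{\bn'}$. Here $\tau$ is
bounded away from $0$. All derivatives of $G_\bn$ along the line are ${\rm O}(\kappa_\bn)$, so three
integrations by parts gain the factor $(m/\lambda)^3$.

Since $\sum|\bw|^{-3}$ converges, (\ref{3.17}) implies (\ref{3.15}). In (\ref{3.16}), for given $\bn$ the vector
$\bw$ lies in a rectangle centred at the origin with sides ${\rm O}(\sqrt X)$ and ${\rm O}(\vartheta\sqrt X)$.
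This contains ${\rm O}(R\min(R,\vartheta\sqrt X))$ lattice vectors of length at most $R\ge1$. Hence
$\sum|\bw|^{-1}\ll\vartheta\sqrt X\log(2\pi/\vartheta)$, and (\ref{3.16}) follows.
\end{proof}

In the next two lemmas, $\mathcal P$ is a compact set of positive definite forms, and norms refer to Lebesgue
measure $dP$.

\begin{lemma}\label{L4}
Let $G\in\mathcal G$, $1\le m\le\sqrt X$, and $f(P)=\sum_\bn G((P(\bn)-X)/m)$. On $\mathcal P$ we can write
$f=f_1+f_2$, with
$$
\|f_1\|_4^4\ll m^{5/2+\epsilon},\qquad\|f_2\|_2^2\ll m^{1/2+\epsilon}.
$$
\end{lemma}

\begin{proof}
We may assume that $X$ is large. Take $\sigma=1$, and $0\le W\le1$ with $W=1$ on $\mathcal P$. By (\ref{3.12}),
the frequencies of $G_\bn$ are $\tau\xi_\bn/m$ with $\tau\in{\rm supp}\,\hat G$. Split $\hat G$ by a partition
of unity, and split the range of $|\bn|^2$, into a bounded number of pieces. After complex conjugation if
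necessary, we may then suppose that all these frequencies lie well within the dilate of $\mathcal C$ by a
factor comparable to $X/m$.

Divide $[0,\pi)$ into $M$ equal arcs $\theta$, where
\begin{equation}\label{3.18}
M^2\le X^{1-\epsilon}/m .
\end{equation}
Let $f_\theta$ and $n_\theta$ be the sums of $G_\bn$ and of $\kappa_\bn$ over $\varphi_\bn\in\theta$. Let
$\widetilde W$ be obtained from $W$ by smoothly removing the frequencies larger than $X^{\epsilon/2}$. By
(\ref{3.18}), the functions $F_\theta=\widetilde Wf_\theta$ satisfy the hypothesis of Proposition \ref{P6} after
dilation. Also $|W-\widetilde W|\ll X^{-10}(1+|P|)^{-10}$ and $\sum|f_\theta|\ll X$, so $W$ and $\widetilde W$
can be interchanged in the estimates below at a cost ${\rm O}(1)$.

Suppose first that $m\le X^{1/5}$, and take $M=\lceil m^{3/2}\rceil$. Write
$F_\theta=F_{\theta,1}+F_{\theta,2}$, where $F_{\theta,1}$ is the restriction of $F_\theta$ to the set
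$n_\theta<2$. Since $|f_\theta|\ll n_\theta$, we have
$\sum\|F_{\theta,1}\|_4^4\ll1+\sum\int Wn_\theta\ll m$. Where $n_\theta\ge2$, we have
$n_\theta^2\le2\sum_{\bn\ne\bn'}\kappa_\bn\kappa_{\bn'}$, the sum being over pairs in $\theta$. So (\ref{3.16})
gives $\sum\|F_{\theta,2}\|_2^2\ll m^2M^{-1}\log(2M)$.

To restore the Fourier supports, let $\Pi_\theta$ be a smooth Fourier multiplier equal to $1$ on the box
containing the frequencies of $F_\theta$, and supported in a slight enlargement of it. These operators are
uniformly bounded on $L^2$ and $L^4$. Put $f_i=\sum_\theta\Pi_\theta F_{\theta,i}$, so that
$f_1+f_2=\sum F_\theta$. Proposition \ref{P6} and the Cauchy--Schwarz inequality give
$\|f_1\|_4^4\ll M^{1+\epsilon}m$. Plancherel's theorem gives $\|f_2\|_2^2\ll m^2M^{-1}\log(2M)$. These are the
required bounds.

Suppose now that $m>X^{1/5}$, and take the largest $M$ allowed by (\ref{3.18}). Put $m_1=mX^\epsilon$,
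$A=\sum|f_\theta|^2$ and $n=\sum n_\theta$. We claim that, on the support of $W$,
\begin{equation}\label{3.19}
A\ll n+m^{3/2}X^{3\epsilon}.
\end{equation}
The diagonal terms of $A$ are ${\rm O}(n)$, and vectors with $|P(\bn)-X|>m_1$ are negligible. So it suffices to
count the pairs $\bn\ne\bn'$ in a common arc for which $P(\bn)$ and $P(\bn')$ are both within $m_1$ of $X$.
For such a pair, $\bw=\bn'-\bn$ satisfies $|\bw|\ll\sqrt X/M+m_1/\sqrt X\ll\sqrt{m_1}$. In terms of the
associated bilinear form, $2P(\bn,\bw)=P(\bn')-P(\bn)-P(\bw)={\rm O}(m_1)$. Thus, for given $\bw$, the point
$\bn$ is within ${\rm O}(m_1/|\bw|)$ of a line through the origin. It is also within ${\rm O}(X^\epsilon)$ of the
ellipse $P=X$. There are ${\rm O}(X^\epsilon m_1/|\bw|)$ such points, and summing over $\bw$ gives (\ref{3.19}).

It follows from (\ref{3.19}) that $A^2\ll n^2+m^{3/2}X^{3\epsilon}A$. By Lemma \ref{L3}, $\int Wn^2\ll m^2$ and
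$\int WA\ll m$. Proposition \ref{P6} then gives $\int_{\mathcal P}|f|^4\ll m^{5/2}X^{4\epsilon}$. As $X<m^5$, we
may take $f_2=0$ and rename $\epsilon$.
\end{proof}

\begin{lemma}\label{L5}
For $X\ge1$, $Y\ge1$ and $0<y\le Y$,
$$
\int_{\mathcal P}\Phi\Big({\Delta_y\mathcal D_P(X)\over Y}\Big)\,dP\ll Y^{-3/2+\epsilon}.
$$
\end{lemma}

\begin{proof}
If $y\ge X$, this follows from (\ref{3.13}). So let $y<X$. Introduce the norm
$$
\|f\|_*=\inf\big\{Y^{-3/8}\|f_1\|_4+\|f_2\|_2:f=f_1+f_2\ {\rm on}\ \mathcal P\big\}.
$$
Since $\Phi(t_1+t_2)\le16t_1^4+4t_2^2$, it suffices to show that
$\|\Delta_y\mathcal D_P(X)\|_*\ll Y^{1/4+\epsilon}$.

Choose $\phi$ with $\hat\phi\in C_c^\infty$ equal to $1$ near $0$. Let $m$ run over powers of $2$, and let
$m_*$ be the largest of these not exceeding $\sqrt X$. For $z\in[X,2X]$ we use the decomposition
\begin{equation}\label{3.20}
\mathcal D_P=(\mathcal D_P-\phi*\mathcal D_P)+\sum_{1\le m<m_*}\mathcal D^{(m)}+\phi_{m_*}*\mathcal D_P,
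\qquad\mathcal D^{(m)}:=(\phi_m-\phi_{2m})*\mathcal D_P .
\end{equation}
The first term is $\ll1+\sum_\bn(1+|P(\bn)-z|)^{-2}$. It has bounded $L^2$ norm, by (\ref{3.16}) with $m=1$.
By (\ref{3.14}), the last term is ${\rm O}(m_*^{1/2})$ and its derivative is ${\rm O}(m_*^{-1/2})$. Its
increment is therefore ${\rm O}(Y^{1/2})$ pointwise, and has norm $\|\cdot\|_*$ at most ${\rm O}(Y^{1/8})$.

For the middle terms, let $G(u)=\int_{-\infty}^{-u}(\phi-\phi_2)$, which belongs to $\mathcal G$. Integration by
parts gives
$$
\mathcal D^{(m)}(z)=\sum_\bn G\Big({P(\bn)-z\over m}\Big)+{\rm O}(1),
$$
the contribution of the mean density being ${\rm O}(1)$ because $\int G=0$. The same formula holds for
$m\,\partial_z\mathcal D^{(m)}$, with $-G'$ in place of $G$. We apply Lemma \ref{L4} to $\mathcal D^{(m)}$ when
$m\le Y$, and to its derivative, integrated over $[X,X+y]$, when $m>Y$. This gives
$$
\|\Delta_y\mathcal D^{(m)}(X)\|_*\ll\min(1,Y/m)\,m^\epsilon\big(Y^{-3/8}m^{5/8}+m^{1/4}\big).
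$$
The sum over $m$ is ${\rm O}(Y^{1/4+\epsilon})$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P5}]
Take $\psi$ vanishing near the origin, so that $g\in\mathcal G$. Let $L_0\le L\le\sqrt N$. To combine the
averages over energy and over shape, for $x$ comparable to $X$ put $P={\pi X\over2x}Q$. The map
$(x/X,Q)\mapsto P$ is a diffeomorphism onto the positive definite forms, and it does not depend on $X$. With
$\sigma(P)=x/X$ we have
\begin{equation}\label{3.21}
{\pi\over2}Q(\bn)-x=\sigma(P)\big(P(\bn)-X\big),\qquad\Delta_yD(x)=\Delta_{yX/x}\mathcal D_P(X).
\end{equation}

In $\mathcal M$, the range $x\le1$ contributes ${\rm O}(1/L)$ by (\ref{3.13}). Cover the remaining range by
dyadic intervals $[X,2X]$. On each, change variables to $P$ and $y_1=yX/x\in[y/2,y]$. Lemma \ref{L5} with
$Y=L+y_1$ then gives $\langle\mathcal M\rangle\ll L^{-1/2+\epsilon}$. By (\ref{3.13}), Proposition \ref{P3}
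applies with $B={\rm O}(N^{1/3})$. Hence
\begin{equation}\label{3.22}
L\,\Big\langle\big|\,[\Ssp]_L^{1/2}-V^{1/2}\big|^2\Big\rangle\ll L^{-1/2+\epsilon}.
\end{equation}

Next we evaluate $\langle V\rangle$. Let $w\in C_c^\infty(0,\infty)$ be nonnegative, and let $X\ge L^2$. On the
support of $w(x/X)$ we have $Z_L=L^{-1}\sum G_\bn+{\rm O}(X^{-10})$, by (\ref{3.21}) with $G=g$ and $m=L$. On
squaring, the off-diagonal terms are bounded by (\ref{3.15}). The diagonal terms are evaluated using
$\sum_jw(x_j/X)=X\int w+{\rm O}(X^{1/3})$. The result is
$$
{L\over X}\Big\langle\int w(x/X)Z_L(x)^2\,dx\Big\rangle=\int w\int g^2+{\rm O}(L/\sqrt X).
$$
For $x\le L^2$, (\ref{3.14}) gives $LZ_L^2\ll1$. Summing over dyadic intervals, the range $x\le\eta N$ therefore
contributes ${\rm O}(\eta)$ to $L\langle V\rangle$, for any $\eta>0$. On the rest we take $X=N$, and approximate
the indicator of $[\eta,1]$ from above and below by functions $w$. We conclude that
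\begin{equation}\label{3.23}
L\langle V\rangle\to\int g^2={1\over2\pi}\int\psi^2\qquad{\rm as}\quad L/\sqrt N\to0 .
\end{equation}
If also $L\to\infty$, then (\ref{3.22}) shows that $L\langle[\Ssp]_L\rangle$ has the same limit. Setting
$L=1/\Omega$ and arguing as at (\ref{3.9}) gives (\ref{1.5}).

For (\ref{3.11}) we use Sarnak's theorem \cite{Sa97}. It states that for almost every $Q$, and every bounded
interval $I$, the number of pairs $i\ne j$ with $x_i,x_j\le N$ and $x_i-x_j\in I$ is $(|I|+{\rm o}(1))N$. For
fixed $L$, (\ref{3.13}) gives $V=N^{-1}\sum_{x_i,x_j\le N}(g_L*g_L)(x_i-x_j)+{\rm o}(1)$. Since $\int g=0$, it
follows that $LV\to\int g^2$ for almost every $Q$. By (\ref{3.23}) and Scheff\'e's lemma, this convergence also
holds in mean. With (\ref{3.22}) we obtain
$$
\limsup_{N\to\infty}\Big\langle\Big|L[\Ssp]_L-{1\over2\pi}\int\psi^2\Big|\Big\rangle\ll L^{-1/4+\epsilon},
$$
and (\ref{3.11}) follows by the same approximation from above and below.
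\end{proof}

\begin{remark}
Variance asymptotics of the type (\ref{3.23}) are well known; see \cite{BL95,Sa97}. The new estimate here is the
bound on $\langle\mathcal M\rangle$. Each gap $s_j\ge2$ contained in $[0,N]$ contributes $\gg s_j^2/N$ to
$\mathcal M$ at $L=L_0$. So this bound also shows that the mean square spacing of a flat torus, averaged over
the shape, remains bounded as $N\to\infty$.
\end{remark}

\begin{remark}
For a short sequence cut from high up in an integrable spectrum, Riser and Kanzieper \cite{RK21} predict
$2/\omega^2$ in place of $1/\omega^2$. This is consistent with (\ref{1.5}). The extra term comes from the
mismatch between the displacements at the two ends of the sequence, whose square is then comparable to the
length of the sequence. For the first $N$ levels, the square of the mismatch is ${\rm O}(N^{2/3})$ by
(\ref{3.13}).
\end{remark}

\end{document}
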